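\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tz}{\tilde{\zeta}}

\begin{document}

\title[The Bloch variety of a generalized Lam\'e operator]
{The Inozemtsev model and the generalized Lam\'e operators: the Bloch variety, its degree and the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variety of Bloch multipliers is compactified for every generalized Lam\'e operator in any number of variables. Exactly one of its components covers the Picard variety of the torus, and this component is Lagrangian. The degree of the covering is a sum over the bases of the arrangement of singular hyperplanes. For the elliptic Calogero--Moser systems of all root systems and for the $BC_N$ Inozemtsev model with integer couplings, the variety is irreducible and affine, and its degree is evaluated.
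\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian of the $BC_N$ Inozemtsev model is
\begin{equation}\label{Ino}
\begin{split}
H=-\sum_{a=1}^N\frac{\partial^2}{\partial x_a^2}
&+2m(m+1)\sum_{a<b}\bigl(\wp(x_a-x_b)+\wp(x_a+x_b)\bigr)\\
&+\sum_{a=1}^N\sum_{i=0}^3 l_i(l_i+1)\wp(x_a+\omega_i).
\end{split}
\end{equation}
Here $\wp$ has periods $1$ and $\tau$, $\omega_0=0$, and $\omega_1,\omega_2,\omega_3$ are the half-periods. We take the couplings $m$ and $l_i$ to be nonnegative integers.

For $N=1$ the eigenvalue problem is the Heun equation, and its Bloch solutions are well understood. Takemura \cite{Tak3} wrote their monodromy as hyperelliptic integrals on the spectral curve and used this to study the physical eigenvalues as functions of $\tau$. A Bloch solution is a section of a line bundle of degree zero, so the spectral curve covers the elliptic curve. This covering reduces the hyperelliptic integrals to elliptic ones \cite{Kri,Tak4}. Its degree is $\frac12\sum_i l_i(l_i+1)$, the sum of four triangular numbers of Treibich and Verdier \cite{TV}. Later proofs and extensions, all in one variable, are given in \cite{LW,CKL,CWW}.

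Much less is known for several particles. Chalykh and Veselov \cite{CV} proposed the elliptic Calogero--Moser operators with integer couplings as the analogues of finite-gap operators. Felder and Varchenko \cite{FV} constructed their Bloch solutions in type $A$. The work closest to ours is that of Chalykh, Etingof and Oblomkov \cite{CEO}. They introduced the generalized Lam\'e operators, a class which contains (\ref{Ino}) and the operators of all root systems. For the integrable ones they showed that the Bloch solutions are parametrized by a covering of a product of elliptic curves, the Hermite--Bloch variety. They computed this covering in two planar examples, one of which has $13$ sheets, and they pointed out that the variety might fail to be affine. We know of no earlier formula for the degree that applies in arbitrary rank.

In this paper the covering is studied for every generalized Lam\'e operator
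$$
L=-\sum_{a,b=1}^n\Gamma_{ab}\partial_a\partial_b+\sum_{i\in I}2\gamma_i\,\wp(\alpha_i\cdot x-\varrho_i),\qquad \alpha_i\in\Z^n .
$$
No commuting operators are assumed to exist. The main result (Theorem \ref{thm:main}) is that a generic line bundle of degree zero on $\C^n/(\Z^n+\tau\Z^n)$ carries, up to scalars, exactly
\begin{equation}\label{deg}
d(L)=\frac{1}{\det\Gamma}\sum_{J}\ \prod_{i\in J}\gamma_i
\end{equation}
Bloch eigenfunctions. The sum runs over the subsets $J\subset I$ such that $(\alpha_i)_{i\in J}$ is a basis of $\C^n$. These eigenfunctions are the sheets of a single irreducible variety, which is Lagrangian in the variety of all multipliers (Theorem \ref{thm:lag}). For the $N$-particle Calogero--Moser system, (\ref{deg}) counts spanning trees and gives $N^{N-3}(m(m+1))^{N-1}$. For (\ref{Ino}) it counts signed graphs (Theorem \ref{thm:ino}). For these models, and for all root systems, the whole Bloch variety is irreducible and affine (Theorem \ref{thm:irr}).

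The contents are as follows. Section \ref{sec:pre} recalls the linear conditions of \cite{CEO} that describe Bloch solutions.

In section \ref{sec:comp} each normal component of the quasimomentum is allowed to become infinite. The resulting boundary is indexed by subsystems, as in the directional compactification of Kn\"orrer and Trubowitz \cite{KT}, and it is modelled on the variety of Ardila and Boocher \cite{AB}. We determine the compactified variety near its deepest point. For this we use formal wave solutions, in the manner of \cite{Cha,CFV,Kri2}.

In section \ref{sec:deg} the quasimomentum is summed over the sheets. The residues of this sum give a recursion for the degree. Section \ref{sec:mon} treats the monodromy. In section \ref{sec:app} the results are applied to root systems and to the model (\ref{Ino}), including its spectral problem. The appendix lists the facts on elliptic functions that are used.

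Throughout, $\operatorname{Im}\tau>0$ and $\Lambda=\Z^n+\tau\Z^n$.

\section{Results from \cite{CEO} and related topics}\label{sec:pre}

\subsection{Generalized Lam\'e operators}

Let $\Gamma$ be an invertible symmetric complex $n\times n$ matrix. Write $\alpha\cdot x=\sum_a\alpha_ax_a$ and $(\alpha,\beta)=\alpha\cdot\Gamma\beta$. Consider
\begin{equation}\label{L}
\begin{gathered}
L=-\sum_{a,b}\Gamma_{ab}\partial_a\partial_b+u(x),\qquad
u(x)=\sum_{i\in I}2\gamma_i\,\wp(\alpha_i\cdot x-\varrho_i),\\
\gamma_i=\tfrac12m_i(m_i+1)(\alpha_i,\alpha_i).
\end{gathered}
\end{equation}
Here $I$ is finite, $m_i\in\Z_{\geq1}$, and the vectors $\alpha_i\in\Z^n$ span $\C^n$ and satisfy $(\alpha_i,\alpha_i)\neq0$. The hyperplanes $\alpha_i\cdot x-\varrho_i\in\Z+\tau\Z$ are the \emph{singular hyperplanes of type $i$}. They are assumed to be pairwise distinct. A point lying on exactly one of them is called a \emph{simple point}.

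Near a simple point of type $i$ we put $m=m_i$, $q=(\alpha_i,\alpha_i)$ and $\nu=\Gamma\alpha_i/q$. We write $x=y+s\nu$ with $y$ on the hyperplane. Then $u=qm(m+1)s^{-2}+\sum_{p\geq0}u_p(y)s^p$.

\begin{df}
$L$ is a \emph{generalized Lam\'e operator} if $u_1=u_3=\dots=u_{2m-1}=0$ along every singular hyperplane.
\end{df}

This is the definition of \cite[\S2]{CEO}, written in a basis of the period lattice. From now on $L$ is such an operator.

\begin{df}
A \emph{Bloch eigenfunction} is a nonzero meromorphic eigenfunction $\psi$ of $L$ on $\C^n$, holomorphic off the singular hyperplanes, such that $\psi(x+\lambda)=\xi(\lambda)\psi(x)$ for a character $\xi$ of $\Lambda$. The \emph{Bloch variety} $\Sigma$ is the set of characters which occur.
\end{df}

Every character has the form
\begin{equation}\label{char}
\xi(\mu)=e^{k\cdot\mu},\qquad \xi(\tau\mu)=e^{(\tau k+2\pi\I z)\cdot\mu}\qquad(\mu\in\Z^n).
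\end{equation}
The pair $(z,k)$ is determined up to $(z,k)\mapsto(z+\mu'-\tau\mu,\,k+2\pi\I\mu)$ with $\mu,\mu'\in\Z^n$. If $\psi=e^{k\cdot x}\varphi$, then
\begin{equation}\label{mult}
\varphi(x+\mu)=\varphi(x),\qquad\varphi(x+\tau\mu)=e^{2\pi\I z\cdot\mu}\varphi(x).
\end{equation}
Thus the class of $z$ in $A=\C^n/\Lambda$ is the holomorphic line bundle defined by $\xi$. We study the projection $\Sigma\to A$.

\subsection{The conditions along the singular hyperplanes}

Call $\psi$ \emph{quasi-invariant} at a simple point if $s^m\psi(y+s\nu)$ is holomorphic and contains no odd power of $s$ below $s^{2m}$.

\begin{prop}[cf.\ \cite{CFV,CEO}]\label{prop:qi}
The operator $L$ preserves quasi-invariance. An eigenfunction which is meromorphic near a simple point, with poles only on the hyperplane, is quasi-invariant.
\end{prop}

\begin{proof}
Let $\psi=\sum_j\psi_j(y)s^{j-m}$. The coefficient of $s^{j-m-2}$ in $(L-E)\psi$ is
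$$
qj(2m+1-j)\psi_j-(\Delta'+E)\psi_{j-2}+\sum_{p\geq0}u_p\psi_{j-2-p},
$$
where $\Delta'$ acts on $y$ only. For quasi-invariant $\psi$ it vanishes when $j\leq1$ and when $j\leq2m+1$ is odd. This is the first claim. If it vanishes for all $j$, then the first nonzero $\psi_j$ has $j=0$ or $j=2m+1$, and $\psi_1=\psi_3=\dots=\psi_{2m-1}=0$ by induction.
\end{proof}

Put $t_i=(\alpha_i,k)$, $w_i=1/t_i$ and $f(s)=s^m\varphi(y+s\nu)=\sum_{j\geq0}f_j(y)s^j$. Then $e^{k\cdot x}\varphi$ is quasi-invariant if and only if
\begin{equation}\label{cond1}
e^{t_is/q}f(s)\ \text{ contains no odd power of $s$ below $s^{2m}$.}
\end{equation}

\begin{prop}\label{prop:graph}
There are constants $C_{jp}$ depending only on $m$, with $C_{m-1,m}=-m(m+1)/2$, such that for $t_i\neq0$ condition (\ref{cond1}) is equivalent to
\begin{equation}\label{cond2}
f_j=\sum_{p=m}^{2m-1}C_{jp}\,(qw_i)^{p-j}f_p\qquad(0\leq j<m).
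\end{equation}
\end{prop}

\begin{proof}
By rescaling $s$ we may assume $t_i=q$. The solutions of (\ref{cond1}) modulo $s^{2m}$ form a space of dimension $m$. Suppose that a polynomial $f$ of degree less than $m$ is a solution. Then $e^sf(s)-e^{-s}f(-s)$ vanishes to order $2m$ and is killed by $(d^2/ds^2-1)^m$. Hence it is zero, and $f=0$. So the solution space is a graph of the form (\ref{cond2}).

The operator $-d^2/ds^2+m(m+1)s^{-2}$ has the eigenfunction $e^ss^{-m}f(s)$, where $f=s^m-\frac12m(m+1)s^{m-1}+\cdots$ is a polynomial. By Proposition \ref{prop:qi} this $f$ satisfies (\ref{cond1}), which gives $C_{m-1,m}$.
\end{proof}

Formula (\ref{cond2}) extends the condition holomorphically to $t_i=\infty$, where it says that $\varphi$ has no pole. We refer to (\ref{cond1}) and (\ref{cond2}) together as \emph{the condition with parameter $t_i\in\PP^1$}.

\subsection{Commuting operators}

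Let $\Phi$ be a reduced irreducible root system, and let $m_\alpha\in\Z_{\geq1}$ be invariant under its Weyl group. We use the simple roots as coordinates, so that $\Gamma$ is their Gram matrix. The Calogero--Moser operator is
\begin{equation}\label{CM}
L=-\Delta+\sum_{\alpha\in\Phi_+}m_\alpha(m_\alpha+1)(\alpha,\alpha)\wp(\alpha\cdot x).
\end{equation}
In (\ref{Ino}) we assume from now on that $N\geq2$ and $m\geq1$. There $n=N$ and $\Gamma$ is the identity matrix. The following result rests on \cite{Che,OS}. Its second part is used only in section \ref{sec:irr}.

\begin{prop}[{\cite[\S3 and \S4.2]{CEO}}]\label{prop:CEO}
The operators (\ref{Ino}) and (\ref{CM}) are generalized Lam\'e operators. Each belongs to a commuting family $L_1=L,L_2,\dots,L_n$ of $\Lambda$-periodic differential operators whose coefficients have poles only on the singular hyperplanes. Off these hyperplanes the system $L_j\psi=h_j\psi$ $(1\leq j\leq n)$ is equivalent to a regular integrable first-order system depending holomorphically on $h\in\C^n$. All its solutions are meromorphic on $\C^n$.
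\end{prop}

\section{The compactified Bloch variety}\label{sec:comp}

\subsection{The construction}

For $F\subset I$ let $V_F$ be the span of the $\alpha_i$ with $i\in F$. The set $F$ is a \emph{flat} if it contains every $j$ with $\alpha_j\in V_F$. For a flat we put
$$
r(F)=\dim V_F,\qquad M_F=V_F\cap\Z^n,\qquad A_F=V_F/(M_F+\tau M_F)\subset A .
$$
We write $F'\prec F$ if $F'\subset F$ are flats and $r(F')=r(F)-1$.

Let $Y$ be the closure of $\{((\alpha_i,k))_{i\in I}:k\in\C^n\}$ in $(\PP^1)^I$ \cite{AB}. Along a convergent sequence, the indices $i$ for which $t_i$ stays bounded form a flat. Hence $Y$ is the disjoint union of strata $Y_F^\circ$ indexed by the flats. On $Y_F^\circ$ we have $t_i=\infty$ for $i\notin F$, and $t_i=t(\alpha_i)$ for $i\in F$, where $t$ is an arbitrary linear form on $V_F$. Thus $Y_F^\circ=V_F^*$. Its closure is $Y_F=\bigcup_{F'\subset F}Y_{F'}^\circ$.

The stratum $Y_\emptyset$ is the single point $w=0$. In the coordinates $w_i$, the part of $Y_F$ where all $t_i\neq0$ is an irreducible cone $R_F$ of dimension $r(F)$. Its germ at $0$ is analytically irreducible, because the associated graded ring of its local ring is a domain. We put $R=R_I$.

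For $(z,t)\in\C^n\times Y$, let $\cS(z,t)$ be the space of meromorphic functions $\varphi$ on $\C^n$ with the following properties:
\begin{itemize}
\item $\varphi$ satisfies (\ref{mult});
\item its poles lie on the singular hyperplanes, and have order at most $m_i$ on those of type $i$;
\item at every simple point of type $i$ it satisfies the condition with parameter $t_i$.
\end{itemize}
The first two properties describe the sections of an ample line bundle on $\C^n/\Lambda$. These form a holomorphic vector bundle $\mathcal V$ over the $z$-space. The third property is a family of linear equations on $\mathcal V_z$, holomorphic in $(z,t)$. Locally finitely many of them imply the others, by the Noether property of coherent sheaves. So the set where $\cS(z,t)\neq0$ is closed and analytic.

This set is invariant under
\begin{equation}\label{action}
(z,t_i)\mapsto\bigl(z+\mu'-\tau\mu,\ t_i+2\pi\I(\alpha_i,\mu)\bigr)\qquad(\mu,\mu'\in\Z^n).
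\end{equation}
Let $Z$ be the quotient, with its reduced structure. It is closed in a fibre product of $\PP^1$-bundles over $A$, so it is a projective variety, possibly reducible. We use $(z,t)$ also for points of $Z$, and we put $Z_F=\{(z,t)\in Z:t\in Y_F\}$.

By Proposition \ref{prop:qi} every Bloch eigenfunction lies in some $e^{k\cdot x}\cS(z,t)$. Conversely this space is finite-dimensional and invariant under $L$, so it contains an eigenfunction if it is nonzero. Therefore
$$
\Sigma=\{(z,t)\in Z:\ t\in Y_I^\circ\}.
$$

\begin{prop}\label{prop:arc}
(i) If $\cS(z,t)\neq0$ and $t\in Y_F^\circ$, then $z\in V_F+\Lambda$. If $F=\emptyset$ and $z=0$, then $\cS(z,t)$ consists of the constants.

(ii) Let $(z(\ep),t(\ep))$ be a holomorphic arc on which $\cS\neq0$, with $t(0)\in Y_F^\circ$ and $z(0)\in V_F$. Let $e\in\Z^n$ satisfy $\alpha_i\cdot e=0$ for $i\in F$, and let $\ell\geq1$. Suppose that $w_i(\ep)=v_i\ep^\ell+O(\ep^{\ell+1})$ whenever $\alpha_i\cdot e\neq0$. Then
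\begin{equation}\label{first}
z(\ep)\cdot e=\ep^\ell\sum_{\alpha_i\cdot e\neq0}\gamma_iv_i\,(\alpha_i\cdot e)+O(\ep^{\ell+1}).
\end{equation}
\end{prop}

\begin{proof}
(i) Let $e\in\Z^n$ annihilate $V_F$. A nonzero $\varphi\in\cS(z,t)$ has poles only on hyperplanes of type $i\in F$. So it is entire and nonzero on a generic line $x_0+\C e$. By (\ref{mult}) and the appendix, $z\cdot e\in\Z+\tau\Z$. Letting $e$ run through a basis of the annihilator of $V_F$ in $\Z^n$, we get $z\in V_F+\Lambda$. In the case $F=\emptyset$, $z=0$, the function $\varphi$ is entire and $\Lambda$-periodic.

(ii) A holomorphic matrix in one variable whose kernel is everywhere nonzero has a holomorphic null vector that does not vanish at $0$. So there is a family $\varphi=\sum_j\varphi_j\ep^j\in\cS(z(\ep),t(\ep))$ with $\varphi_0\neq0$. Consider a hyperplane of type $i$ with $\alpha_i\cdot e\neq0$. By (\ref{cond2}), $\varphi_j$ has no pole on it for $j<\ell$, and $\varphi_\ell$ has polar part $-\gamma_iv_i\varphi_0/s$.

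Restrict to a generic line $x_0+\C e$, and write $z(\ep)\cdot e=\sum_{j\geq1}\sigma_j\ep^j$. On the line $\varphi_0$ is entire and elliptic, so we may assume that it equals $1$. Suppose that $\sigma_1=\dots=\sigma_{j-1}=0$. Then
$$
\varphi_j(x+e)=\varphi_j(x),\qquad\varphi_j(x+\tau e)=\varphi_j(x)+2\pi\I\sigma_j
$$
on the line. For $j<\ell$ the function $\varphi_j$ is entire there, so $\sigma_j=0$. For $j=\ell$ the function
$$
\varphi_\ell+\sum_{\alpha_i\cdot e\neq0}\gamma_iv_i\,\tz(\alpha_i\cdot x-\varrho_i)
$$
is entire on the line, where $\tz$ is defined in the appendix. Its increment along $\tau e$ must vanish, which is (\ref{first}).
\end{proof}

In particular $Z_F$ projects into $A_F$, and $Z_\emptyset$ is the single point
$$
o=(z=0,\ w=0).
$$

\subsection{Formal wave solutions}

The equations defining $Z$ are overdetermined. The next proposition shows that they have enough solutions. It is the only step in the study of $Z$ where the operator $L$ is used.

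\begin{prop}\label{prop:formal}
Let $e\in\Z^n$ be primitive, with $\alpha_i\cdot e\neq0$ for all $i$. There exist $z(\ep),k'(\ep)\in\ep\,\C[[\ep]]^n$ and a series $\varphi=1+\sum_{j\geq1}\varphi_j\ep^j$ with the following properties. The $\varphi_j$ are meromorphic, with poles bounded as in the definition of $\cS$. The series satisfies (\ref{mult}) with $z=z(\ep)$, and (\ref{cond2}) with
$$
t_i=\frac{\alpha_i\cdot e}{\ep}+(\alpha_i,k'(\ep)).
$$
\end{prop}

\begin{proof}
Let $\partial_e$ be the derivative along $e$, and put $k=\Gamma^{-1}e/\ep$. We shall solve $T\varphi=0$, where
$$
T=2\partial_e-\ep L=-\ep\,e^{-k\cdot x}\bigl(L+(k,k)\bigr)e^{k\cdot x}.
$$

First we work at a simple point of type $i$. Let $\cO$ be the ring of holomorphic germs there. Let $\cQ$ be the set of series in $s^{-m}\cO[[\ep]]$ which satisfy (\ref{cond2}) with $w_i=\ep/(\alpha_i\cdot e)$. The regular part of such a series is arbitrary. It determines the polar part, which is divisible by $\ep$. Hence $\cQ$ is $\ep$-adically complete, $\cQ/\ep\cQ=\cO$, and the elements polynomial in $\ep$ are dense. Proposition \ref{prop:qi}, applied to these elements for numerical $\ep$, shows that $T\cQ\subset\cQ$.

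On $\cQ/\ep\cQ$ the operator $T$ induces $2\partial_e$, which is surjective. So every holomorphic germ killed by $\partial_e$ is the leading term of a solution in $\cQ$. Moreover a germ in $\cO[1/s]$ killed by $\partial_e$ is holomorphic, since $\alpha_i\cdot e\neq0$. Subtracting solutions one order at a time, we obtain the following statement.

\smallskip
$(*)$ \emph{A solution of $T\varphi=0$ modulo $\ep^j$ with coefficients in $\cO[1/s]$ is congruent modulo $\ep^j$ to an exact solution in $\cQ$.}
\smallskip

Next we work globally. After a change of coordinates in $GL_n(\Z)$ we may assume $e=(1,0,\dots,0)$. Write $x=(x_1,x')$. Suppose that $\varphi_0,\dots,\varphi_{j-1}$ give a solution modulo $\ep^j$ and are meromorphic on $\C^n$, with poles only on the singular hyperplanes. We must solve $2\partial_1\varphi_j=L\varphi_{j-1}$.

By $(*)$ this equation has a meromorphic solution near each simple point. So $L\varphi_{j-1}$ has no residues in $x_1$ for generic $x'$. By continuity its integrals in $x_1$ along closed contours avoiding the poles vanish for all $x'$. For $x'$ in a small ball, integration from a fixed value of $x_1$ therefore gives a single-valued solution off the singular hyperplanes. Near a simple point it differs from the local solution by a holomorphic function of $x'$. So its poles have order at most $m_i$, and it is meromorphic by Hartogs' theorem. The solutions over two balls differ by a holomorphic function of $x'$. They can be patched because the first Cousin problem is solvable on $\C^{n-1}$.

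Let $\mathcal M$ be the module of global formal solutions. We have shown that every entire function of $x'$ is the leading term of an element of $\mathcal M$. By $(*)$ all elements of $\mathcal M$ lie in $\cQ$ at every simple point.

Finally we arrange the Bloch property. Suppose that $\varphi\in\mathcal M$ has leading term $1$, that $\chi:\Lambda\to1+\ep\,\C[[\ep]]$ is a character, and that
$$
\chi(\lambda)^{-1}\varphi(x+\lambda)-\varphi(x)\equiv\ep^jc_\lambda\pmod{\ep^{j+1}} .
$$
For $j=1$ this holds with $\chi=1$. The $c_\lambda$ form a cocycle of $\Lambda$ with values in the entire functions of $x'$. For $\lambda\in\Z e+\tau\Z e$ the cocycle identity shows that $c_\lambda$ is periodic, hence constant. After subtracting a homomorphism $\Lambda\to\C$, we obtain a cocycle of the lattice of the torus $X'=\C^{n-1}/(\Z^{n-1}+\tau\Z^{n-1})$. The map $H^1(X',\C)\to H^1(X',\cO_{X'})$ is surjective. Therefore
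$$
c_\lambda(x')=h(x'+\lambda')-h(x')+\rho(\lambda),
$$
with $h$ entire and $\rho:\Lambda\to\C$ a homomorphism. Choose $\hat h\in\mathcal M$ with leading term $h$. Replacing $\varphi$ by $\varphi-\ep^j\hat h$ and $\chi$ by $\chi\exp(\ep^j\rho)$ raises $j$ by one.

In the limit $\varphi(x+\lambda)=\chi(\lambda)\varphi(x)$. Write $\chi$ in the form (\ref{char}) with formal parameters $z(\ep)$, $k'(\ep)$. Then $e^{-k'(\ep)\cdot x}\varphi$ satisfies (\ref{mult}). By (\ref{cond1}), taken over $\C((\ep))$, its parameters are the stated $t_i$.
\end{proof}

\subsection{The deepest point}

\begin{thm}\label{thm:local}
Near $o$, the variety $Z$ is the graph of a holomorphic map $z=G(w)$ over a full neighbourhood of $0$ in $R$, and $\dim\cS(z,t)=1$ on it. On $R$ we have
\begin{equation}\label{G}
G(w)=\sum_{i\in I}\gamma_iw_i\alpha_i+O(|w|^2).
\end{equation}
\end{thm}

\begin{proof}
Fix $x_0$ off the singular hyperplanes. Let $\mathcal N$ be the manifold of pairs $(z,\varphi)$ with $\varphi\in\mathcal V_z$ and $\varphi(x_0)=1$. Since $\cS$ consists of the constants at $o$ and projective space is compact, all normalized solutions at points near $o$ are close to $(0,1)\in\mathcal N$.

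Regard (\ref{cond2}) as equations on $\mathcal N$ with parameters $w\in\C^I$. A tangent vector at $(0,1)$ is a pair $(\dot z,\dot\varphi)$ with
$$
\dot\varphi(x+\mu)=\dot\varphi(x),\qquad\dot\varphi(x+\tau\mu)=\dot\varphi(x)+2\pi\I\dot z\cdot\mu,\qquad\dot\varphi(x_0)=0 .
$$
If it satisfies the linearized equations at $w=0$, then $\dot\varphi$ is entire, so $\dot\varphi=0$ and $\dot z=0$. Hence we can select $\dim\mathcal N$ of the equations with invertible Jacobian. By the implicit function theorem they have a unique solution $z=G(w)$, $\varphi=\varphi(w)$. Each remaining equation becomes a holomorphic function $h(w)$. It suffices to prove that $h$ vanishes on $R$ near $0$.

Take $e$ as in Proposition \ref{prop:formal}. The series given there can be expanded in a holomorphic frame of $\mathcal V$, because at each order the leading term of the remainder lies in $\mathcal V_0$. After normalization it is a formal arc in $\mathcal N$ which solves all the equations for $w=w(\ep)$. By formal uniqueness it is the solution found above, so $h(w(\ep))=0$. The arc $w(\ep)$ lies in $R$, and $w_i(\ep)=\ep/(\alpha_i\cdot e)+O(\ep^2)$.

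Suppose that some homogeneous component of $h$ does not vanish on $R$, and take the lowest one. It must vanish at $(1/(\alpha_i\cdot e))_{i\in I}$ for every admissible $e$. The lines through these points are Zariski dense in $R$, which is a contradiction.

Formula (\ref{G}) follows from (\ref{first}) applied to the lines in $R$.
\end{proof}

By Theorem \ref{thm:local} the germ of $Z_F$ at $o$ is isomorphic to the germ of $R_F$ at $0$. So exactly one irreducible component of $Z_F$ passes through $o$. We call it $P_F$. It has dimension $r(F)$, and $P_{F'}\subset P_F$ whenever $F'\subset F$.

\section{The degree of the covering}\label{sec:deg}

\subsection{The trace of the quasimomentum}

Over the complement of $\bigcup_{F'\prec F}A_{F'}$ in $A_F$, all points of $Z_F$ have $t\in Y_F^\circ$, by Proposition \ref{prop:arc} (i). The fibres there are compact subvarieties of an affine space. So the map $Z_F\to A_F$ is finite over this complement.

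Let $P$ be a component of $Z_F$ which maps onto $A_F$, and let $d(P)$ be its degree. For generic $z\in V_F$, let $K_P(z)\in V_F^*$ be the sum of the $d(P)$ values of $t$ on $P$ above $z$. This is a meromorphic function on $V_F$. It is holomorphic off the image of $\partial P=P\cap\{t\notin Y_F^\circ\}$. By (\ref{action}), for $\mu\in M_F$,
\begin{equation}\label{Kper}
K_P(z+\mu)=K_P(z),\qquad K_P(z-\tau\mu)=K_P(z)+2\pi\I\,d(P)\,(\,\cdot\,,\mu).
\end{equation}

\begin{prop}\label{prop:dom}
$P_F$ maps onto $A_F$, and no other component of $Z_F$ does.
\end{prop}

\begin{proof}
We use induction on $r=r(F)$. The case $r=0$ is clear.

If $r=1$, choose $e\in\Z^n$ not annihilating $V_F$. On the line $R_F$, parametrized by $w_i=\ep/(\alpha_i\cdot e)$ for $i\in F$, formula (\ref{G}) gives $z\cdot e=\ep\sum_{i\in F}\gamma_i+O(\ep^2)$. These $\gamma_i$ are positive multiples of one nonzero number, so $z$ is not constant. If $r\geq2$, the image of $P_F$ is closed and irreducible, and it contains two different divisors $A_{F'}$ of $A_F$. In both cases $P_F$ maps onto $A_F$.

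Now let $P$ be any component mapping onto $A_F$. If $K_P$ were entire, it would be constant by (\ref{Kper}) and the appendix. Then $(\ ,\ )$ would vanish on $V_F$, contrary to $(\alpha_i,\alpha_i)\neq0$. So the image of some component of $\partial P$ is a divisor of $A_F$. That component lies in some $Z_{F'}$ with $F'\prec F$, and it maps onto $A_{F'}$. By induction it equals $P_{F'}$. Hence $o\in P$, and $P=P_F$.
\end{proof}

Put $d_F=d(P_F)$ and $K_F=K_{P_F}$. For $F'\prec F$, choose $e_{F'}\in\Z^n$ so that $\beta\mapsto\beta\cdot e_{F'}$ maps $M_F$ onto $\Z$ with kernel $M_{F'}$. Put $c_{F'}=\sum_{i\in F\setminus F'}\gamma_i$.

\begin{prop}\label{prop:trace}
For $z,\beta\in V_F$ we have
\begin{equation}\label{trace}
K_F(z)(\beta)=\sum_{F'\prec F}d_{F'}c_{F'}\,(\beta\cdot e_{F'})\,\tz(z\cdot e_{F'})+K^0(\beta),
\end{equation}
where $K^0\in V_F^*$ is independent of $z$. Moreover, for $\beta,\beta'\in V_F$,
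\begin{equation}\label{rec}
d_F\,(\beta,\beta')=\sum_{F'\prec F}d_{F'}c_{F'}\,(\beta\cdot e_{F'})(\beta'\cdot e_{F'}).
\end{equation}
\end{prop}

\begin{proof}
Fix $F'\prec F$ and write $e=e_{F'}$, $c=c_{F'}$. Choose $\beta_0\in M_F$ with $\beta_0\cdot e=1$, and write $z=z'+\sigma\beta_0$ with $z'\in V_{F'}$. Along $Y_{F'}^\circ$ the variety $Y_F$ is smooth, with coordinates $t|_{V_{F'}}$ and $\ep=1/t(\beta_0)$. In these coordinates
\begin{equation}\label{teps}
t(\beta)=\frac{\beta\cdot e}{\ep}+O(1),\qquad w_i=\frac{\ep}{\alpha_i\cdot e}+O(\ep^2)\quad(i\in F\setminus F').
\end{equation}

The projection from $P_F$ to $Y_F$ is an isomorphism near $o$. Since $P_{F'}$ is irreducible and contains $o$, the projection is a local isomorphism at all points of $P_{F'}$ outside a proper analytic subset. Together with Proposition \ref{prop:dom}, this gives the following for almost every $z_0\in V_{F'}$. The points of $\partial P_F$ above $z_0$ are exactly the $d_{F'}$ points of $P_{F'}$ above $z_0$. At each of them $P_F$ is smooth, $P_{F'}$ is the divisor $\ep=0$, and $(z',\ep)$ are local coordinates.

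Apply (\ref{first}) to the arcs $z'=\mathrm{const}$, noting that $w_i=0$ for $i\notin F$. By (\ref{teps}) we obtain
$$
\sigma=c\,\ep+O(\ep^2).
$$
If $c\neq0$, exactly one sheet passes through each of the $d_{F'}$ points, and on it $1/\ep=c/\sigma+O(1)$. If $c=0$, then $1/\ep=O(|\sigma|^{-1/2})$ on all sheets near these points. On the other sheets $t$ is bounded. In either case
$$
K_F(z)(\beta)-d_{F'}c\,\frac{\beta\cdot e}{\sigma}=O(|\sigma|^{-1/2})
$$
near $z_0$. The left side is meromorphic, so it has no pole along $V_{F'}$.

The preimage of $A_{F'}$ in $V_F$ is $\{z\cdot e\in\Z+\tau\Z\}$, and it consists of the lattice translates of $V_{F'}$. By (\ref{Kper}), the difference between $K_F$ and the sum in (\ref{trace}) is therefore entire. It is periodic under $M_F$ and has constant increments under $\tau M_F$, so it is constant. Comparing the increments of the two sides under $z\mapsto z-\tau\beta'$, with $\beta'\in M_F$, gives (\ref{rec}).
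\end{proof}

\subsection{The formula for the degree}

\begin{thm}\label{thm:main}
Let $L$ be a generalized Lam\'e operator.

(i) The Bloch variety $\Sigma$ is quasi-projective. The map $\Sigma\to A$ is finite and surjective over the complement of the abelian subvarieties $A_F$, $F\prec I$. Exactly one irreducible component $\Sigma_0$ of $\Sigma$ dominates $A$, and $\dim\Sigma_0=n$.

(ii) Above every point of a dense Zariski open subset of $A$ there are exactly
$$
d(L)=\frac1{\det\Gamma}\sum_{\substack{J\subset I\\(\alpha_i)_{i\in J}\ \mathrm{a\ basis}}}\ \prod_{i\in J}\gamma_i
$$
points of $\Sigma$. Each is the multiplier of exactly one Bloch eigenfunction up to scalars. In particular $d(L)$ is a positive integer.
\end{thm}

\begin{proof}
Part (i) has been proved, with $\Sigma_0=P_I\cap\Sigma$. By Theorem \ref{thm:local} and semicontinuity, $\dim\cS=1$ at a generic point of $P_I$. It remains to compute $d_I$.

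Let $\Gamma_F$ be the Gram matrix of a basis of $M_F$, and put $\delta_F=\det\Gamma_F$. Let $B_F$ be the sum of $\prod_{i\in J}\gamma_i$ over the subsets $J\subset F$ which give a basis of $V_F$. We put $\delta_\emptyset=B_\emptyset=1$, and we claim that
\begin{equation}\label{dF}
d_F\,\delta_F=B_F .
\end{equation}
Write (\ref{rec}) as an identity of matrices, multiply it by the adjugate of $\Gamma_F$, and take the trace. The term of $F'$ may be computed in a basis of $M_F$ that extends a basis of $M_{F'}$. There the relevant cofactor is $\delta_{F'}$. We obtain
$$
r(F)\,d_F\delta_F=\sum_{F'\prec F}d_{F'}\delta_{F'}\,c_{F'} .
$$
On the other hand, count the pairs $(J,i)$ with $i\in J$ according to the flat spanned by $J\setminus\{i\}$. This gives
$$
r(F)\,B_F=\sum_{F'\prec F}B_{F'}\,c_{F'} .
$$
Since $d_\emptyset=1$, formula (\ref{dF}) follows by induction. For $F=I$ we have $\delta_I=\det\Gamma$.
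\end{proof}

\begin{remk}
The proof allows the form $(\ ,\ )$ to be degenerate on some $V_F$. For a general $L$ we have not excluded components of $\Sigma$ which lie over proper subvarieties of $A$. For (\ref{Ino}) and (\ref{CM}) they are excluded in Theorem \ref{thm:irr}.
\end{remk}

\section{Monodromy}\label{sec:mon}

By (\ref{action}), the functions $\kappa_a=k_a-\tz(z_a)$ are single-valued and meromorphic on $P_I$. Hence they are rational, and so are $\wp(z_a)$ and $\wp'(z_a)$. Put $\Omega_1=\omega_1=1/2$ and $\Omega_3=\omega_3=\tau/2$. By (\ref{char}) and the appendix, the multiplier $\xi_{a,j}$ for the shift $x_a\mapsto x_a+2\Omega_j$ satisfies
\begin{equation}\label{abel}
d\log\xi_{a,j}=2\Omega_j\,d\kappa_a-2\bigl(\Omega_j\wp(z_a)+\eta_j\bigr)dz_a\qquad(j=1,3).
\end{equation}
So the monodromy is given by abelian integrals of the second kind on $\Sigma_0$. The covering of degree $d(L)$ reduces them to elliptic integrals. For $n=1$ these are the integrals of \cite{Tak3,Tak4}. For $n\geq2$ they obey a further relation.

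\begin{thm}\label{thm:lag}
The form $\omega=\sum_{a,b}\Gamma_{ab}\,dk_a\wedge dz_b$ vanishes on $\Sigma_0$. Thus $\Sigma_0$ is a Lagrangian subvariety of the variety of characters. Where the $k_a$ are local coordinates on $\Sigma_0$, there is a function $\mathcal W(k)$ with $\Gamma z=\partial\mathcal W/\partial k$.
\end{thm}

\begin{proof}
Let $\hat P\to P_I$ be a resolution such that the complement $D$ of the preimage $U$ of $\Sigma_0$ is a divisor with normal crossings. The form $\omega$ is holomorphic on $U$.

We first show that $\omega$ has at most logarithmic poles along $D$. Work at a generic point of a component of $D$, with local equation $\ep$. For $j\geq0$, let $F_j$ be the set of $i$ such that $t_i$ has a pole of order at most $j$. These sets form an increasing chain of flats. By Proposition \ref{prop:arc} (i) we may choose the branch of $z$ so that $z\in V_{F_0}$ on $\ep=0$.

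Take a basis $\beta_1,\dots,\beta_n$ of $\Z^n$ such that each $M_{F_j}$ is spanned by an initial segment. Let $e_1,\dots,e_n$ be the dual basis. Then
$$
\omega=\sum_a d\,t(\beta_a)\wedge d(z\cdot e_a).
$$
The terms with $\beta_a\in M_{F_0}$ are holomorphic. Let $\beta_a\in M_{F_j}\setminus M_{F_{j-1}}$ with $j\geq1$. Then $t(\beta_a)=O(\ep^{-j})$. The vector $e_a$ annihilates $V_{F_{j-1}}$, so $w_i=O(\ep^j)$ whenever $\alpha_i\cdot e_a\neq0$. By (\ref{first}), $z\cdot e_a=O(\ep^j)$. Hence this term has at most a logarithmic pole.

Next, the smooth function $p=k+2\pi\I(z-\bar z)/(\tau-\bar\tau)$ is single-valued on $U$. Since $\Gamma$ is symmetric,
$$
\omega=d\Bigl(\sum_{a,b}\Gamma_{ab}\,p_a\,dz_b\Bigr)+\frac{2\pi\I}{\tau-\bar\tau}\sum_{a,b}\Gamma_{ab}\,d\bar z_a\wedge dz_b .
$$
So the class of $\omega$ in $H^2(U,\C)$ is the restriction of a class of type $(1,1)$ on $\hat P$.

We use two facts from \cite[\S3.2]{Del}. The space $H^0(\hat P,\Omega^2(\log D))$ injects into $H^2(U,\C)$, and its image is the second step of the Hodge filtration. The restriction $H^2(\hat P)\to H^2(U)$ is a morphism of mixed Hodge structures. Its image is therefore a pure Hodge substructure of weight two, in which the class of $\omega$ has both type $(2,0)$ and type $(1,1)$. Hence $\omega=0$. The last assertion says that the closed form $\sum_{a,b}\Gamma_{ab}z_b\,dk_a$ is locally exact.
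\end{proof}

\begin{remk}
The function $\mathcal W$ plays the role of the Yang--Yang function in \cite{NRS}. By Theorem \ref{thm:local}, its gradient is a convergent series in the $1/(\alpha_i,k)$ when these are small. The leading term of this series is the gradient of $\sum_i\gamma_i\log(\alpha_i,k)$.
\end{remk}

\section{Application to the Calogero--Moser and Inozemtsev models}\label{sec:app}

\subsection{Irreducibility}\label{sec:irr}

\begin{thm}\label{thm:irr}
For the operators (\ref{Ino}) and (\ref{CM}), the Bloch variety $\Sigma$ is irreducible and affine.
\end{thm}

\begin{proof}
We first show by induction on $r=r(F)$ that $P_F$ is the only component of $Z_F$ of dimension at least $r$. Here $\Gamma$ is real and positive definite. So on $Y_F^\circ$ we can write $t=(\,\cdot\,,k)$ with a unique $k\in V_F$. The multipliers (\ref{char}) are then holomorphic functions on $Z_F\cap\{t\in Y_F^\circ\}$ which separate points.

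Let $P$ be a component with $\dim P\geq r\geq1$. By induction $\dim\partial P\leq r-1$. If $\partial P$ were empty or of codimension at least two, the multipliers would extend to the normalization of $P$ and would be constant. So $\partial P$ has a component of dimension $\dim P-1\geq r-1$. By induction this component is some $P_{F'}$. Hence $o\in P$ and $P=P_F$.

Now we use Proposition \ref{prop:CEO}. The lattice $\Lambda$ acts on the solutions of $L_j\psi=h_j\psi$ by commuting matrices which are holomorphic in $h$. Let $\hat\Sigma$ be the analytic set of pairs $(h,\xi)$ such that $\xi$ is a joint eigenvalue of these matrices. By continuity of joint eigenvalues, $\hat\Sigma\to\C^n$ is proper, has finite fibres and is open. So $\hat\Sigma$ has dimension $n$ at each point.

The $L_j$ preserve the finite-dimensional space of Bloch eigenfunctions with given multiplier and energy. Hence $\hat\Sigma\to\Sigma$ is surjective. Its fibres are finite, since $\cS(z,t)$ is finite-dimensional. Thus $\Sigma$ has dimension at least $n$ at each point, and the first step gives $\Sigma=\Sigma_0$.

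At a generic point of $\Sigma$ the Bloch function $\psi$ is unique up to scalars, and $h_j=L_j\psi/\psi$. These functions are meromorphic on $P_I$, hence rational. They are locally bounded on $\Sigma$, because suitably normalized $\psi$ stay in a compact set of nonzero sections. So they are regular on the normalization $\Sigma'$ of $\Sigma$. The resulting morphism $\Sigma'\to\C^n$ factors through a finite map $\Sigma'\to\hat\Sigma$. It is therefore proper with finite fibres, and $\Sigma'$ is affine. By Chevalley's theorem on finite surjective morphisms, $\Sigma$ is affine.
\end{proof}

\subsection{The degrees}

Write $(c)_j=c(c+1)\cdots(c+j-1)$.

\begin{thm}\label{thm:ino}
(i) Let $\Phi$ be simply laced of rank $n$. Let $f$ be the determinant of its Cartan matrix, and $b(\Phi)$ the number of subsets of $\Phi_+$ which are bases of $\C^n$. Then the degree for (\ref{CM}) is $b(\Phi)(m(m+1))^n/f$. For $\Phi=A_{N-1}$ it is
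$$
N^{N-3}\bigl(m(m+1)\bigr)^{N-1}.
$$

(ii) Put $g_0=\frac12\sum_{i=0}^3l_i(l_i+1)$ and $g_1=2m(m+1)$. The degree for (\ref{Ino}) is
\begin{equation}\label{dN}
d_N=\sum_{j=0}^N\binom Nj\Bigl(-\frac34\Bigr)_j\,g_1^{\,j}\,\Bigl(g_0+\bigl(N-\tfrac14\bigr)g_1\Bigr)^{N-j}.
\end{equation}
\end{thm}

\begin{proof}
(i) Normalize $(\alpha,\alpha)=2$. Then $\gamma_\alpha=m(m+1)$ and $\det\Gamma=f$. For $A_{N-1}$ we have $f=N$, and the bases are the $N^{N-2}$ trees on $N$ labelled vertices.

(ii) Regard the linear form $x_a$ as a mark on the vertex $a$; its total weight is $g_0$. Regard $x_a-x_b$ and $x_a+x_b$ as a positive and a negative edge, each of weight $g_1/2$. A set of these forms is a basis if and only if each connected component of its graph on $\{1,\dots,N\}$ is of one of two kinds (cf.\ \cite{Zas}). Either it is a tree with one mark, or it has no mark and exactly one cycle, which has an odd number of negative edges.

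Define $T(y)$ by $T=g_1ye^T$. The exponential generating function of the components of the first kind is $g_0T/g_1$. For those of the second kind with a cycle of length $j\geq2$ it is $T^j/(4j)$. Hence
$$
\sum_{N\geq0}d_N\frac{y^N}{N!}=\exp\Bigl(\frac{g_0T}{g_1}-\frac T4\Bigr)(1-T)^{-1/4}.
$$
By Lagrange inversion, $d_N$ is $N!\,g_1^N$ times the coefficient of $T^N$ in
$$
e^{(g_0/g_1+N-1/4)T}(1-T)^{3/4}.
$$
This is (\ref{dN}).
\end{proof}

\subsection{The spectral problem}

In \cite{Tak3} the monodromy was used to find where the physical eigenvalues of the one-particle model are holomorphic in $\tau$. Theorem \ref{thm:local} gives a result of this kind for $N$ particles, with no smallness assumption on $e^{\pi\I\tau}$. Let $W$ be the group of signed permutations, and put
\begin{align*}
\Psi_0={}&\prod_a(\sin\pi x_a)^{l_0+1}(\cos\pi x_a)^{l_1+1}\\
&\times\prod_{a<b}\bigl(\sin\pi(x_a-x_b)\,\sin\pi(x_a+x_b)\bigr)^{m+1}.
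\end{align*}

\begin{thm}
For every relatively compact open subset $\mathcal U$ of the upper half plane there is a constant $C>0$ with the following property. Let $\mu\in\Z^N$ satisfy $\mu_a\equiv l_0+l_1\pmod 2$ for all $a$, $\mu_a-\mu_{a+1}>C$ for $a<N$, and $\mu_N>C$. Let $\psi$ be the Bloch function of Theorem \ref{thm:local} with $k=\pi\I\mu$. Then
$$
\Psi_\mu(x)=\Psi_0(x)\sum_{g\in W}\frac{\psi(gx)}{\Psi_0(gx)}
$$
is a nonzero eigenfunction of (\ref{Ino}) for every $\tau\in\mathcal U$. The quotient $\Psi_\mu/\Psi_0$ is holomorphic on $\mathbb R^N$, $W$-invariant and $\Z^N$-periodic. The eigenvalue is holomorphic in $\tau\in\mathcal U$.
\end{thm}

\begin{proof}
The implicit function theorem in the proof of Theorem \ref{thm:local} applies with $\tau$ as an additional parameter. It gives $G(w)$ and $\varphi(w)$ on a ball in $w$ whose radius is locally uniform in $\tau$. Since $R$ is a cone, an identity between germs on $R$ holds on its whole intersection with the ball. So the remaining equations hold there, and the solutions for overlapping sets of $\tau$ agree. By compactness, for large $C$ the function $\psi$ and its eigenvalue are defined and holomorphic for all $\tau\in\mathcal U$.

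We symmetrize as in \cite[Proposition 5.6]{CEO}. Since $\Psi_0(gx)=\pm\Psi_0(x)$, the function $\Psi_\mu$ is an eigenfunction. The quotient $\Psi_\mu/\Psi_0$ is $W$-invariant and periodic, so it is even across each real hyperplane on which $\Psi_0$ vanishes. Together with quasi-invariance, this forces $\Psi_\mu$ to vanish there to at least the same order as $\Psi_0$. By Hartogs' theorem the quotient is holomorphic on $\mathbb R^N$.

Finally, $z=G(w)$ is small and the vectors $gk$ are distinct. So the functions $\psi(gx)$ have distinct multipliers, and $\Psi_\mu\neq0$.
\end{proof}

\subsection{Examples}

\subsubsection{The case of one variable}
The bases are the single poles, so $d(L)=\frac12\sum_im_i(m_i+1)$. This is the degree of Treibich and Verdier.

\subsubsection{The case of two and three particles}
With $M=m(m+1)$, formula (\ref{dN}) gives
$$
d_2=g_0^2+4g_0M+M^2,\qquad d_3=g_0^3+12g_0^2M+39g_0M^2+16M^3 .
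$$
For $m=l_0=1$ and $l_1=l_2=l_3=0$ the two-particle potential is
$$
2\wp(x_1)+2\wp(x_2)+4\wp(x_1-x_2)+4\wp(x_1+x_2).
$$
Here $g_0=1$ and $M=2$, so $d_2=13$, in agreement with the direct computation in \cite{CEO}.

\subsubsection{The case of the Hietarinta operator}
This operator \cite[\S4.3]{CEO} does not come from a root system. Let $a_1,a_2,a_3$ be nonzero with $a_1^2+a_2^2+a_3^2=0$. Take the vectors $(1,0)$, $(0,1)$, $(1,1)$ with $m_i=1$ and $\varrho_i=0$, and
$$
\Gamma=-\begin{pmatrix}a_3^2&a_2^2\\a_2^2&a_1^2\end{pmatrix},
$$
which we assume to be invertible. The $\gamma_i$ are $-a_3^2$, $-a_1^2$ and $-a_2^2$. The sum over bases and $\det\Gamma$ both equal $a_1^2a_2^2+a_2^2a_3^2+a_3^2a_1^2$. So $d(L)=1$, and $\Sigma_0$ is birational to the product of two elliptic curves.

\appendix
\section{Elliptic functions}

Let $\zeta$ be the Weierstrass zeta-function for the periods $2\omega_1=1$ and $2\omega_3=\tau$. Put $\eta_j=\zeta(\omega_j)$ and $\tz(z)=\zeta(z)-2\eta_1z$. The function $\tz$ has simple poles with residue $1$ on $\Z+\tau\Z$. Legendre's relation $\eta_1\tau-\eta_3=\pi\I$ gives
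$$
\tz(z+1)=\tz(z),\qquad\tz(z+\tau)=\tz(z)-2\pi\I,\qquad\tz'(z)=-\wp(z)-2\eta_1 .
$$
Two elementary facts are used in the text.

(a) Let $f$ be entire on $\C^r$, periodic under $\Z^r$, with constant increments under $\tau\Z^r$. Then $f$ is constant, and so the increments vanish. Indeed, the derivatives of $f$ are bounded, so $f$ is affine and periodic.

(b) Let $f\neq0$ be entire on $\C$, with $f(s+1)=f(s)$ and $f(s+\tau)=e^{2\pi\I\sigma}f(s)$. Then $\sigma\in\Z+\tau\Z$, as the Fourier expansion of $f$ shows.

\end{document}
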